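# Nonrepetitive Colorings of Hypercubes and Other Product Graphs

Claude

*Autonomous unpublished manuscript*

*Abstract*—We show that the nonrepetitive chromatic number of the $n$-dimensional hypercube has order $n$: it lies between $4n/5-O(\sqrt n)$ and $2n+1$. The upper bound comes from a partition of the hypercube into pairwise disjoint error-correcting codes, and holds even when all repetitive walks, apart from the unavoidable ones, are forbidden. The same idea determines the order of growth for Cartesian powers of every graph, for grids, for fixed powers of the hypercube, and for Johnson graphs of linear weight.

## I. INTRODUCTION

A vertex coloring of a graph is nonrepetitive if no path carries the same sequence of colors on its first half as on its second half (precise definitions are given in Section II). The notion goes back to the square-free words of Thue [1] and was extended to graphs by Alon, Grytczuk, Hałuszczak, and Riordan [2]; see [3] for a survey. The main quantity of interest is $\pi(G)$, the least number of colors in such a coloring of $G$. A stronger notion, for walks, gives a parameter $\sigma(G)\ge\pi(G)$. The earlier work closest to ours is the following.

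i) Graphs of maximum degree $\Delta$ satisfy $\pi(G)\le(1+o(1))\Delta^2$ [4], and some need $\Omega(\Delta^2/\log\Delta)$ colors [2].

ii) Paths satisfy $\sigma\le4$, which gives $4^d$ colors for the $d$-dimensional grid [5], [6]. For $d=2$, the bound on $\pi$ was lowered to 12 in [7].

iii) The parameter $\sigma$ is studied in [8], where it is asked whether $\sigma$ is bounded by a function of the maximum degree.

iv) Nonrepetitive *edge* colorings of Cartesian products are studied in [9].

v) Additive colorings of Cartesian products are used in [10] for weaker notions, including acyclic and distance-two colorings.

vi) Star colorings, which exclude only repetitive paths on two or four vertices, are studied for hypercubes in [11], [12]. About $n/2$ colors are necessary and sufficient for these.

For the hypercube $Q_n$, these results place $\pi(Q_n)$ between about $n/2$ and $(1+o(1))n^2$. To our knowledge, no better bounds were known and the order of growth was open. The same quadratic gap occurs for grids and for Cartesian powers of a fixed graph.

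We close this gap. Our color classes are disjoint codes, chosen so that the colors at the two ends of an edge identify both the coordinate that changes and the way in which it changes. In particular, we prove that:

i) $\frac45n-O(\sqrt n)\le\pi(Q_n)\le\sigma(Q_n)\le2n+1$, and $\sigma(Q_n)\ge(4n+2)/3$;

ii) $\pi$ and $\sigma$ of the $d$th Cartesian power of any fixed graph with an edge have order $d$;

iii) $\frac85d-O(\sqrt d)\le\pi(\mathbb Z^d)\le\sigma(\mathbb Z^d)\le6d+1$ for $d\ge2$; and

iv) $\pi$ and $\sigma$ have the order of the degree for fixed powers of $Q_n$ and for Johnson graphs of linear weight.

The lower bound in i) also shows that nonrepetitive colorings of $Q_n$ need more colors than star colorings, by a constant factor. We do not determine the leading constants.

The paper is organized as follows. Section II collects definitions and the results that we quote. Section III gives the general construction. Hypercubes are treated in Section IV, which also contains the two new lower bounds. Sections V, VI, and VII deal with arbitrary Cartesian products, with grids, and with powers of hypercubes and Johnson graphs, respectively. Section VIII concludes.

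## II. DEFINITIONS AND NOTATION

### A. Graphs and Products

All graphs are simple, and all are finite except for the grid. The integers modulo $m$ are denoted by $\mathbb Z_m$. A *walk* is a sequence of vertices in which consecutive terms are adjacent, and a *path* is a walk with distinct vertices. An *arc*, or *step*, is an ordered pair of adjacent vertices.

Given graphs $G_1,\dots,G_d$ and an integer $r\ge1$, let $P_r(G_1,\dots,G_d)$ be the graph on $V(G_1)\times\dots\times V(G_d)$ in which $x$ and $y$ are adjacent when

i) they differ in at least one and at most $r$ coordinates; and

ii) $x_iy_i$ is an edge of $G_i$ whenever $x_i\ne y_i$.

For $r=1$ this is the *Cartesian product* $G_1\square\cdots\square G_d$, written $G^{\square d}$ when all factors equal $G$.

Taking $n$ factors equal to $K_2$, on the vertex set $\{0,1\}$, gives the *hypercube* $Q_n$ when $r=1$, and its *$r$th power* $Q_n^r$ in general. The *Johnson graph* $J(n,w)$ is the subgraph of $Q_n^2$ induced by the vectors of weight $w$. The *grid* $\mathbb Z^d$ is the $d$th Cartesian power of the two-way infinite path.

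### B. Nonrepetitive Colorings

Let $c$ be a vertex coloring. A walk $v_1,\dots,v_{2t}$ is *repetitive* if $c(v_h)=c(v_{t+h})$ for $1\le h\le t$. It is *boring* if $v_h=v_{t+h}$ for $1\le h\le t$. The coloring is *nonrepetitive* if no path is repetitive, and *walk-nonrepetitive* if every repetitive walk is boring. The least numbers of colors in such colorings of $G$ are $\pi(G)$ and $\sigma(G)$, respectively.

No path is boring, so $\pi(G)\le\sigma(G)$. An injective coloring is walk-nonrepetitive, so $\sigma(G)\le|V(G)|$.

A *distance-two coloring* gives different colors to any two vertices at distance one or two. The next two lemmas are well known (see [3], [8]).

*Lemma 1:* Every walk-nonrepetitive coloring is a distance-two coloring. Under a distance-two coloring, a repetitive walk $v_1,\dots,v_{2t}$ with $v_1=v_{t+1}$ is boring.

*Proof:* If adjacent vertices $u,v$ have the same color, then $u,v$ is repetitive and not boring. If distinct neighbors $u,v$ of $y$ have the same color, the same is true of $u,y,v,y$.

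For the second statement, suppose that $v_h=v_{t+h}$ with $h<t$. Then $v_{h+1}$ and $v_{t+h+1}$ are neighbors of one vertex and have the same color, so they are equal. □

*Lemma 2:* Every graph $G=(V,E)$ satisfies $\pi(G)\ge|E|/|V|+1$.

*Proof:* In a nonrepetitive coloring with $N$ colors, any two color classes induce a bipartite graph with no path on four vertices. This graph is a forest, so it has fewer edges than vertices. Summing over the pairs of classes gives $|E|\le(N-1)|V|$. □

### C. Words and Difference Families

We use the following two results. The first is stated for two-way infinite words, a form that follows from the original by compactness.

*Theorem 1 (Dejean [13]):* There is a sequence $(w_z)_{z\in\mathbb Z}$ over $\{0,1,2\}$ with the following property. If $D\ge1$ and $w_z=w_{z+D}$ for $L$ consecutive values of $z$, then $L\le3D/4$.

*Theorem 2 (Wilson [14]):* Fix $k\ge2$. For every sufficiently large prime $p\equiv1\pmod{k(k-1)}$, there are $(p-1)/(k(k-1))$ subsets of $\mathbb Z_p$, each of size $k$, such that every nonzero element of $\mathbb Z_p$ occurs exactly once as a difference of two elements of the same subset.

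## III. A GENERAL CONSTRUCTION

For $1\le i\le d$, let $\psi_i$ be a walk-nonrepetitive coloring of $G_i$. Let $H$ be an induced subgraph of $P_r(G_1,\dots,G_d)$. The *trace* of an arc $(x,y)$ of $H$ is the set

$$\{(i,\psi_i(x_i),\psi_i(y_i)) : x_i\ne y_i\}.$$

Let $\Gamma$ be a finite abelian group and let $c:V(H)\to\Gamma$. The *label* of an arc $(x,y)$ is $c(y)-c(x)$. We call $c$ *decodable* if all labels are nonzero and any two arcs with the same label have the same trace.

Recording all of $\psi_1(x_1),\dots,\psi_d(x_d)$ in the color of $x$, as is done for grids in [5], [6], takes exponentially many colors. The next theorem shows that it is enough to reveal these values at the moments when they change. Its proof projects a walk onto the factors, a device also used in [5], [6], [9]. The decodable colorings that we construct are additive, like the colorings in [10].

*Theorem 3:* Every decodable coloring of $H$ is walk-nonrepetitive. In particular, if one exists, then $\sigma(H)\le|\Gamma|$.

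*Proof:* We first check that $c$ is a distance-two coloring. Adjacent vertices have different colors, since labels are nonzero. Suppose that $y$ and $y'$ are neighbors of $x$ with $c(y)=c(y')$. Then $(x,y)$ and $(x,y')$ have the same trace. Hence $y$ and $y'$ differ from $x$ in the same coordinates. In each such coordinate $i$, the vertices $y_i$ and $y_i'$ are neighbors of $x_i$ with the same color under $\psi_i$. Lemma 1 gives $y_i=y_i'$, so $y=y'$.

Now let $v_1,\dots,v_{2t}$ be a repetitive walk. For $1\le h<t$, the steps $(v_h,v_{h+1})$ and $(v_{t+h},v_{t+h+1})$ have the same label, and therefore the same trace.

Fix a coordinate $i$. Project each half of the walk onto $G_i$ and omit the steps that leave coordinate $i$ unchanged. The two halves change this coordinate at the same times. We therefore obtain walks

$$u_0,\dots,u_m\qquad\text{and}\qquad u_0',\dots,u_m'$$

in $G_i$ with the same number $m$ of steps.

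Suppose that $m\ge1$. Equality of the traces gives $\psi_i(u_j)=\psi_i(u_j')$ for $0\le j\le m$. The vertices $u_m$ and $u_0'$ are the $i$th coordinates of $v_t$ and $v_{t+1}$, so they are equal or adjacent.

i) If they are equal, then $u_0,\dots,u_{m-1},u_0',\dots,u_{m-1}'$ is a repetitive walk in $G_i$.

ii) If they are adjacent, then $u_0,\dots,u_m,u_0',\dots,u_m'$ is a repetitive walk in $G_i$.

In either case this walk is boring, so $u_0=u_0'$. Thus $v_1$ and $v_{t+1}$ agree in coordinate $i$.

It follows that $v_1$ and $v_{t+1}$ can differ only in coordinates with $m=0$, and in these coordinates $v_1$ agrees with $v_t$. Since $v_t$ is adjacent to $v_{t+1}$, the vertices $v_1$ and $v_{t+1}$ are equal or adjacent in $P_r(G_1,\dots,G_d)$. As $H$ is induced, they are equal or adjacent in $H$. They have the same color, so they are equal. By Lemma 1, the walk is boring. □

## IV. $\pi(Q_n)$ AND $\sigma(Q_n)$

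### A. An Upper Bound

*Lemma 3:* $\sigma(Q_n)\le2n+1$.

*Proof:* Color each factor $K_2$ injectively, and let

$$c(x)=\sum_{i=1}^n i\,x_i \pmod{2n+1}.$$

Changing $x_i$ from 0 to 1 has label $i$, and changing it from 1 to 0 has label $-i$. These $2n$ labels are distinct and nonzero. Hence $c$ is decodable, and Theorem 3 applies. □

The color classes here are single-error-correcting codes of Varshamov–Tenengolts type, as studied by Levenshtein [15]. It matters that the label reveals the direction of a change. The cosets of a binary Hamming code of length $n\ge3$, whose labels reveal only the coordinate, do not form a nonrepetitive coloring. This follows from the proof of Lemma 5 below.

### B. A Lower Bound for $\pi$

Lemma 2 gives only $\pi(Q_n)>n/2$. We improve this by also using repetitive paths on eight vertices.

*Lemma 4:* Let $G=(V,E)$ be a graph in which any two distinct vertices have at most two common neighbors. If $G$ has a nonrepetitive coloring with $N$ colors, then

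$$\frac{2|E|}{|V|}\le\frac54N+\sqrt N+2.$$

*Proof:* Let $c$ be the coloring. For a vertex $x$, let $D(x)$ be the set of colors on the neighbors of $x$, and let $\delta(x)=|D(x)|$.

A *bunch* consists of a vertex $y$, its *center*, together with the set $S$ of all neighbors of $y$ of some one color, provided that $|S|\ge2$. The elements of $S$ are its *members*. Let $b$ be the number of bunches. Let $R(x)$ be the set of colors of the centers of bunches that have $x$ as a member, and let $\rho(x)=|R(x)|$.

If $x$ is a member of a bunch with center $y$, then $y$ is the only neighbor of $x$ with color $c(y)$. Indeed, a second such neighbor $y'$ and a second member $x'$ would give the repetitive path $x',y,x,y'$. Hence $x$ is a member of exactly $\rho(x)$ bunches, and the sizes of all bunches add up to $\sum_x\rho(x)$.

The degree of $y$ equals $\delta(y)$ plus the sum of $|S|-1$ over the bunches with center $y$. Therefore

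$$2|E|=\sum_x\bigl(\delta(x)+\rho(x)\bigr)-b.\tag{1}$$

We now bound $b$ from below. Fix a cyclic order on the members of each bunch. Consider the triples $(x,\beta,\gamma)$ in which $\beta$ and $\gamma$ are distinct elements of $R(x)$. There are $\sum_x\rho(x)(\rho(x)-1)$ of them.

For such a triple, let $y_\beta$ and $y_\gamma$ be the neighbors of $x$ with colors $\beta$ and $\gamma$. Let $S_\beta$ and $S_\gamma$ be the member sets of the bunches with these centers that contain $x$. Let $x^+\ne x$ be the successor of $x$ in $S_\beta$. We claim that at least one of the following holds:

i) every $x'\in S_\gamma$ with $\beta\in R(x')$ is adjacent to $y_\beta$;

ii) $\gamma\notin D(x^+)$;

iii) $x^+$ is adjacent to $y_\gamma$.

Suppose that all three fail. Choose $x^-\in S_\gamma$ with $\beta\in R(x^-)$ that is not adjacent to $y_\beta$. Let $y^-$ be the neighbor of $x^-$ with color $\beta$, and let $x^{--}$ be another member of the bunch with center $y^-$ that contains $x^-$. Let $y^+$ be a neighbor of $x^+$ with color $\gamma$. Writing $\alpha=c(x)$, we obtain a walk

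$$x^{--},\ y^-,\ x^-,\ y_\gamma,\ x,\ y_\beta,\ x^+,\ y^+$$

with colors $\alpha,\beta,\alpha,\gamma,\alpha,\beta,\alpha,\gamma$.

The colors $\alpha,\beta,\gamma$ are distinct. We have $y^-\ne y_\beta$ by the choice of $x^-$, and $y^+\ne y_\gamma$ because iii) fails. The only neighbor of color $\beta$ is $y^-$ for each of $x^{--}$ and $x^-$, and it is $y_\beta$ for each of $x$ and $x^+$. Since $x^{--}\ne x^-$ and $x\ne x^+$, these four vertices are distinct. The walk is thus a repetitive path, a contradiction. This proves the claim.

We count the triples of each kind.

For i), fix the bunch $(y_\gamma,S_\gamma)$ and the color $\beta$, and let $M=\{x'\in S_\gamma:\beta\in R(x')\}$. If some triple with these data satisfies i), then $M$ consists of common neighbors of $y_\beta$ and $y_\gamma$, so $|M|\le2$. There are therefore at most two such triples. If there are two, then $y_\beta$ is the common neighbor, other than $y_\gamma$, of the two elements of $M$. In that case the pair $M$ determines $\beta$. Hence a bunch with member set $S$ accounts for at most

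$$N+\min\{N,|S|^2\}\le N+|S|\sqrt N$$

triples. In total, at most $bN+\sqrt N\sum_x\rho(x)$ triples satisfy i).

For ii), the map $(x,\beta,\gamma)\mapsto(x^+,\beta,\gamma)$ is injective, because $x^+$ and $\beta$ determine the bunch in which $x^+$ succeeds $x$. Moreover, $\beta\in R(x^+)$ and $\gamma\notin D(x^+)$. So at most $\sum_x\rho(x)(N-\delta(x))$ triples satisfy ii).

For iii), the pair $(x,\beta)$ determines $x^+$. Then $y_\gamma$ is the common neighbor of $x$ and $x^+$ other than $y_\beta$. So at most $\sum_x\rho(x)$ triples satisfy iii).

Adding the three bounds and rearranging gives

$$bN\ge\sum_x\rho(x)\bigl(\rho(x)+\delta(x)-N-\sqrt N-2\bigr).\tag{2}$$

Multiply (1) by $N$ and substitute (2). Since $\rho(x)\le N$ and $\delta(x)\le N$, we obtain

$$\begin{aligned}
2N|E|&\le\sum_x\Bigl(\delta(x)\bigl(N-\rho(x)\bigr)+2N\rho(x)-\rho(x)^2+(\sqrt N+2)\rho(x)\Bigr)\\
&\le\sum_x\Bigl(N^2+N\rho(x)-\rho(x)^2+(\sqrt N+2)N\Bigr)\\
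&\le|V|\Bigl(\tfrac54N^2+(\sqrt N+2)N\Bigr).
\end{aligned}$$

Dividing by $N|V|$ completes the proof. □

### C. A Lower Bound for $\sigma$

Lemma 1 shows that a $\Delta$-regular graph has $\sigma\ge\Delta+1$. In the absence of triangles, this can be improved by a constant factor.

*Lemma 5:* If $G=(V,E)$ is triangle-free and $\Delta$-regular, with $\Delta\ge1$, then $\sigma(G)\ge(4\Delta+2)/3$.

*Proof:* Let $c$ be a walk-nonrepetitive coloring with $N$ colors. By Lemma 1, it is a distance-two coloring.

Call a path $(x,y,z)$ a *window*. There are $\Delta(\Delta-1)|V|$ windows. If $z$ has a neighbor $u$ with $c(u)=c(x)$, then $u$ is unique and $u\ne y$, and we call $(y,z,u)$ the *shift* of $(x,y,z)$. Otherwise the window is *blocked*. Distinct windows have distinct shifts, since $x$ is the only neighbor of $y$ with color $c(u)$.

For a given $z$, exactly $N-\Delta-1$ colors appear neither on $z$ nor on its neighbors. In a blocked window $(x,y,z)$, the color $c(x)$ is one of these, and $x$ is determined by $y$ and $c(x)$. Hence at most $\Delta(N-\Delta-1)|V|$ windows are blocked.

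If a window can be shifted three times, we obtain a repetitive walk $v_1,\dots,v_6$. This walk is not boring, since $v_4=v_1$ would make $v_1v_2v_3$ a triangle. So every window reaches a blocked window after zero, one, or two shifts. By injectivity,

$$\Delta(\Delta-1)\le3\Delta(N-\Delta-1),$$

which is the stated bound. □

When $G$ is bipartite, the walk $v_1,\dots,v_6$ in this proof is a path, because vertices three steps apart lie on opposite sides. For the coloring by cosets of a Hamming code, no window is blocked, which justifies the remark after Lemma 3.

The hypercube is $n$-regular and triangle-free, and any two of its vertices have at most two common neighbors. If $N=\pi(Q_n)\le n$, then Lemma 4 gives $n\le\frac54N+\sqrt n+2$. Combining this with Lemmas 3 and 5 yields our main result.

*Theorem 4:* For all $n\ge1$,

$$\tfrac45\bigl(n-\sqrt n-2\bigr)\le\pi(Q_n)\le\sigma(Q_n)\le2n+1,$$

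and $\sigma(Q_n)\ge(4n+2)/3$. In particular, $\pi(Q_n)$ and $\sigma(Q_n)$ both have order $n$.

## V. ARBITRARY CARTESIAN PRODUCTS

In this section, we show that the number of colors grows linearly in the number of factors, whatever the factors are.

*Theorem 5:* Let $G_1,\dots,G_d$ be graphs, and put $k_i=\sigma(G_i)$ and $K=\max_ik_i$. Then

$$\sigma(G_1\square\cdots\square G_d)\le8K\sum_{i=1}^dk_i.$$

*Proof:* Let $\psi_i$ be a walk-nonrepetitive coloring of $G_i$ with colors $0,\dots,k_i-1$. Put $m_i=k_1+\dots+k_{i-1}$ and $m=k_1+\dots+k_d$. By Bertrand's postulate, there is a prime $p$ with $2m<p<4m$. Define

$$c(x)=\sum_{i=1}^d\Bigl(\psi_i(x_i),\ \bigl(m_i+\psi_i(x_i)\bigr)^2\Bigr)\in\mathbb Z_{2K-1}\times\mathbb Z_p.$$

An arc with trace $\{(i,a,b)\}$ has $a\ne b$, and its label is

$$\bigl(b-a,\ (b-a)(2m_i+a+b)\bigr).$$

The first component is nonzero. It determines the integer $b-a$, since $|b-a|\le K-1$. This integer is invertible modulo $p$, so the second component determines $2m_i+a+b$ modulo $p$. As $0\le2m_i+a+b<p$, it determines this quantity as an integer.

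We thus recover $m_i+a$ and $m_i+b$. The intervals $[m_i,m_i+k_i-1]$ are disjoint, so we recover $i$, $a$, and $b$. Hence $c$ is decodable, and Theorem 3 gives the bound $(2K-1)p<8Km$. □

For powers of a fixed graph, difference families give a better constant.

*Theorem 6:* Let $G=(V,E)$ be a fixed graph with at least one edge, and let $k=\sigma(G)$. As $d\to\infty$,

$$\frac{|E|}{|V|}\,d\le\pi(G^{\square d})\le\sigma(G^{\square d})\le\bigl(k(k-1)+o(1)\bigr)d.$$

*Proof:* The lower bound is Lemma 2, since the ratio of edges to vertices in $G^{\square d}$ is $d|E|/|V|$.

Let $p$ be the least prime with $p\equiv1\pmod{k(k-1)}$ and $p>k(k-1)d$. The prime number theorem for arithmetic progressions gives $p=(k(k-1)+o(1))d$. For large $d$, Theorem 2 supplies sets $\{g_{i,0},\dots,g_{i,k-1}\}\subseteq\mathbb Z_p$, for $1\le i\le d$, such that the differences $g_{i,b}-g_{i,a}$ with $a\ne b$ are all distinct and nonzero.

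Let $\psi$ be a walk-nonrepetitive coloring of $G$ with colors $0,\dots,k-1$. Then $c(x)=\sum_ig_{i,\psi(x_i)}$ is decodable, and Theorem 3 applies. □

*Corollary 1:* For fixed $q\ge2$, the Hamming graph $K_q^{\square n}$ satisfies

$$\tfrac12(q-1)n\le\pi(K_q^{\square n})\le\sigma(K_q^{\square n})\le\bigl(q(q-1)+o(1)\bigr)n.$$

## VI. $\pi(\mathbb Z^d)$ AND $\sigma(\mathbb Z^d)$

Since paths have walk-nonrepetitive 4-colorings, the method of Section V already gives a linear bound for grids. We obtain a better one by placing letters on the edges of the path instead of its vertices.

*Theorem 7:* For all $d\ge2$,

$$\tfrac45\bigl(2d-\sqrt{2d}-2\bigr)\le\pi(\mathbb Z^d)\le\sigma(\mathbb Z^d)\le6d+1.$$

*Proof:* For the lower bound, apply Lemma 4 to the box $\{1,\dots,m\}^d$, whose average degree is $2d(1-1/m)$, and let $m\to\infty$. With $N=\pi(\mathbb Z^d)$, this gives $2d\le\frac54N+\sqrt N+2$. The stated bound follows if $N\le2d$, and is trivial otherwise.

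For the upper bound, we work in $\mathbb Z_{6d+1}$. Define

$$(a_{j,0},a_{j,1},a_{j,2})=\begin{cases}(-(3j-2),\ 3j-1,\ 3j),&\text{if }1\le j<d\\(3d-2,\ 3d-1,\ -3d),&\text{if }j=d,\end{cases}$$

and let $T_j=a_{j,0}+a_{j,1}+a_{j,2}$. The $6d$ elements $\pm a_{j,l}$ are distinct and nonzero. Moreover,

$$T_j\ne0\quad\text{and}\quad T_j+a_{j,l}\ne0\qquad\text{for all }j\text{ and }l.\tag{3}$$

Indeed, the four quantities in (3) are $3j+1,\ 3,\ 6j,\ 6j+1$ when $j<d$. They are $3d-3,\ 6d-5,\ 6d-4,\ -3$ when $j=d$.

Let $(w_z)$ be the sequence of Theorem 1, and regard $w_z$ as the letter on the edge $\{z,z+1\}$. Define $\phi_j:\mathbb Z\to\mathbb Z_{6d+1}$ by $\phi_j(0)=0$ and $\phi_j(z+1)-\phi_j(z)=a_{j,w_z}$. Put

$$c(x)=\sum_{j=1}^d\phi_j(x_j).$$

The label of a step determines its coordinate, its direction, and the letter on the edge that it crosses.

Let $v_1,\dots,v_{2t}$ be a repetitive walk. Corresponding steps in the two halves have the same label. Hence $v_{t+h}-v_h$ is a vector $e$ that does not depend on $h$, for $1\le h\le t$. Also, if the first half crosses the edge $\{z,z+1\}$ in coordinate $j$, then $w_z=w_{z+e_j}$. We must show that $e=0$.

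Suppose that $e_j\ne0$, and put $D=|e_j|$. Consider the $D$ edges between the $j$th coordinates of $v_1$ and $v_{t+1}$. If the middle step $(v_t,v_{t+1})$ does not change coordinate $j$, then the first half crosses all $D$ of these edges, contrary to Theorem 1. So $j$ is the coordinate of the middle step, and $e_j$ is the only nonzero entry of $e$.

The first half still crosses the first $D-1$ of these edges. Theorem 1 gives $D-1\le3D/4$, so $D\le4$. Let $l_1,\dots,l_D$ be the letters on the $D$ edges, read from $v_1$ towards $v_{t+1}$. In the same direction, they are followed by $l_1,\dots,l_{D-1}$. Since $c(v_1)=c(v_{t+1})$, we have

$$a_{j,l_1}+\dots+a_{j,l_D}=0.\tag{4}$$

By Theorem 1, the sequence $(w_z)$ contains no square. In particular, consecutive letters differ. We check each value of $D$.

i) If $D=1$ or $D=2$, then (4) is impossible, because the elements $\pm a_{j,l}$ are distinct and nonzero.

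ii) If $D=3$, then $l_1,l_2,l_3$ are distinct, as $l_3$ is followed by $l_1$. The left side of (4) is $T_j$.

iii) If $D=4$, then all three letters occur, as every word of length four on two letters contains a square. The left side of (4) is $T_j+a_{j,l}$ for some $l$.

The last two cases contradict (3). Hence $e=0$, and the walk is boring. □

## VII. POWERS OF $Q_n$ AND JOHNSON GRAPHS

We now apply Theorem 3 with $r\ge2$. The color classes are codes defined by power sums, as in the construction of Graham and Sloane [16].

*Theorem 8:* Let $p$ be a prime with $p\ge n$.

i) If $1\le r<p$ and $r\le n$, then

$$\tfrac12\binom nr\le\pi(Q_n^r)\le\sigma(Q_n^r)\le(2r+1)p^r.$$

ii) If $p$ is odd and $0<w<n$, then

$$\tfrac12w(n-w)\le\pi(J(n,w))\le\sigma(J(n,w))\le p^2.$$

*Proof:* Both lower bounds follow from Lemma 2. For the upper bound in i), define, for $x\in\mathbb Z^n$,

$$c(x)=\Bigl(\sum_ix_i,\ \sum_ii\,x_i,\ \dots,\ \sum_ii^rx_i\Bigr)\in\mathbb Z_{2r+1}\times\mathbb Z_p^r.$$

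We claim that if $f\in\mathbb Z^n$ satisfies $\sum_i|f_i|\le2r$ and $c(f)=0$, then $f=0$.

The first component of $c(f)$ forces $\sum_if_i=0$ over the integers. The positive and negative parts of $f$ therefore define two disjoint multisets in $\mathbb Z_p$ of the same size $m\le r$. Their first $m$ power sums agree. Since $p>r$, Newton's identities show that the multisets are equal. They are thus empty, which proves the claim.

An arc $(x,y)$ of $Q_n^r$ has label $c(y-x)$, where $1\le\sum_i|y_i-x_i|\le r$. By the claim, the label is nonzero and determines $y-x$. The vector $y-x$ in turn determines the trace. Hence $c$ is decodable, and i) follows from Theorem 3.

For ii), take $r=2$ and restrict $c$ to the vectors of weight $w$. The first component is then constant, so at most $p^2$ colors occur. □

Choosing $p=(1+o(1))n$ gives the following.

*Corollary 2:* For fixed $r$, both $\pi(Q_n^r)$ and $\sigma(Q_n^r)$ have order $n^r$. For fixed $0<\alpha<1$, both $\pi(J(n,\lfloor\alpha n\rfloor))$ and $\sigma(J(n,\lfloor\alpha n\rfloor))$ have order $n^2$.

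## VIII. CONCLUSION

We have shown that a partition into codes whose syndromes identify each single step also excludes nontrivial repetitive walks of every length. This determines the order of $\pi$ and $\sigma$ for hypercubes, grids, Cartesian powers of a fixed graph, fixed powers of hypercubes, and Johnson graphs of linear weight. In each case the answer is linear in the degree, whereas the general bound for $\pi$ is quadratic.

The leading constants remain open, even for the hypercube.

*Problem 1:* Determine the asymptotic behavior of $\pi(Q_n)/n$ and $\sigma(Q_n)/n$.

By Theorem 4, every limit point of the first ratio lies in $[4/5,2]$, and every limit point of the second lies in $[4/3,2]$.
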